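\documentclass{article}
\usepackage{amsmath,amssymb}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{example}[theorem]{Example}
\newtheorem{proposition}[theorem]{Proposition}
\newcommand{\proof}{\noindent{\it Proof.\quad}}
\newcommand{\qed}{\hfill$\Box$\medskip}
\newcommand{\D}{\mathbb{D}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cX}{\mathcal{X}}
\newcommand{\tp}{\mathrm{t}}
\newcommand{\wt}{\widetilde}
\begin{document}

\begin{center}
{\LARGE\bf Graph homomorphisms on Hermitian and\\[1mm] symmetric matrices over division rings}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{abstract}
Let $\D$ be a division ring with an involution, possibly the identity, that fixes at least four elements. The $n\times n$ Hermitian matrices over $\D$ form a graph $\cH_n(\D)$, in which two matrices are adjacent when their difference has rank one. For all $m,n\geq2$ and in every characteristic we determine the graph homomorphisms from $\cH_n(\D)$ to $\cH_m(\D)$. No injectivity, surjectivity or non-degeneracy is assumed. Every homomorphism is a colouring or a linear fractional map, apart from one explicit family over quaternion algebras. The bound four is sharp. We also prove the corresponding form of Chow's theorem for dual polar graphs, and a version for two division rings.

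\vspace{2mm}
\noindent{\bf 2020 AMS Classification}: 15A86, 15B33, 15B57, 51A50, 05C60
\end{abstract}

\section{Introduction}

In what follows $\D$ and $\D'$ are division rings, each with an involution $z\mapsto z^*$, and $m,n\geq2$ are integers. The identity map of a field counts as an involution. Put $S=\{s\in\D: s^*=s\}$, and define $S'\subseteq\D'$ likewise. Vectors are rows, vector spaces are left vector spaces, and ring homomorphisms and anti-homomorphisms are nonzero. For a matrix $X$ we write ${}^tX$ for its transpose, $X^*$ for its conjugate transpose, and $X^\tau$ for the result of applying a map $\tau$ to every entry. We call $\D$ {\em quaternionic} if it is noncommutative and $S$ is central. This happens exactly for quaternion algebras of characteristic not $2$ with their standard involution \cite{Dieudonne}.

Let $\cH_n(\D)=\{X\in\D^{n\times n}: X^*=X\}$. For the identity involution this is the space of symmetric matrices. Two matrices are {\em adjacent}, written $X\sim Y$, if ${\rm rank}(X-Y)=1$, that is, if $X-Y=x^*sx$ with $0\ne x\in\D^n$ and $0\neq s\in S$. A {\em graph homomorphism}, or adjacency preserving map, sends adjacent pairs to adjacent pairs. It is a {\em colouring} if distinct points of its image are always adjacent.

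Hua showed that adjacency almost determines the transformation group of a matrix space \cite{Hua45,Hua49}, and Chow \cite{Chow} did the same for the associated projective spaces; see \cite{Wan}. These theorems concern bijections that preserve adjacency in both directions. For Hermitian matrices over arbitrary division rings, the description of such bijections was completed by L.-P.~Huang \cite{LPHuang}. Bijections that preserve adjacency in one direction were treated by W.-l.~Huang, H\"ofer and Wan \cite{HHW}.

The optimal form of Hua's problem asks for all graph homomorphisms, between spaces of any two sizes. For rectangular matrices it was studied by \v{S}emrl \cite{Semrl}, de Seguins Pazzis and \v{S}emrl \cite{PS}, and L.-P.~Huang and Zhao \cite{HZ1,HZ2}. Under conditions of rank or non-degeneracy they obtained maps built from $(I+X^\tau L)^{-1}X^\tau$, where the denominator can occur only if $\tau$ is not surjective. For Hermitian and symmetric matrices of arbitrary size, the solutions known to us concern particular fields. W.-l.~Huang and \v{S}emrl \cite{HS} settled complex Hermitian matrices, Legi\v{s}a \cite{Legisa} settled real symmetric matrices, and Orel \cite{Orel1,Orel2} treated endomorphisms over finite fields. Non-bijective maps on $2\times2$ matrices were studied by W.-l.~Huang \cite{WHuang} and, in the complex Hermitian case with adjacent points allowed to merge, by Mori and \v{S}emrl \cite{MS}. Pankov \cite{Pankov} described the isometric embeddings of dual polar graphs.

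Here we solve the problem for Hermitian and symmetric matrices over every division ring with involution such that $|S|\geq4$. This excludes only $\mathbb F_2,\mathbb F_3$, and $\mathbb F_4,\mathbb F_9$ with their nontrivial involutions.

The proof in \cite{HZ1} applies the fundamental theorem of affine geometry inside maximal cliques. In $\cH_n(\D)$ the maximal cliques are single lines, so that method is not available. We first settle the $2\times2$ case by means of grids of lines. We then linearize the action on the lines through each point, and glue the resulting semilinear maps into one totally isotropic subspace. The idea of encoding a map by such a subspace is borrowed from the linear canonical relations of symplectic geometry \cite{Weinstein} and the lurking isometry argument of operator theory \cite{AM}.

We need the projective completion of $\cH_n(\D)$. Give $V=\D^n\oplus\D^n$ the skew-Hermitian form
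$$\langle(x,y),(x_1,y_1)\rangle=xy_1^*-yx_1^*.$$
The {\em dual polar graph} $\cG_n(\D)$ has as {\em points} the totally isotropic $n$-dimensional subspaces of $V$. Two points are adjacent if they meet in dimension $n-1$. By identifying $X$ with the row space of $(I_n,X)$, we regard $\cH_n(\D)$ as the set of points complementary to $\infty=0\oplus\D^n$. For a totally isotropic subspace $W$ of dimension $n-k$, let $[W]$ be the set of points containing $W$. An isometry $W^\perp/W\cong\D^{2k}$ identifies $[W]$ with $\cG_k(\D)$. We call $[W]$ a {\em line} if $k=1$ and a {\em quad} if $k=2$.

Section 2 states the results and gives examples. Section 3 collects lemmas on lines and quads. Section 4 treats $2\times2$ matrices, and Section 5 treats maps whose image lies in a quad. The proofs are completed in Section 6.

\section{Statement of Main Results and Examples}

A pair $(\tau,e)$ is {\em admissible} if $\tau:\D\to\D'$ is a ring homomorphism, $0\neq e\in S'$, and $(z^\tau)^*e=e(z^*)^\tau$ for all $z\in\D$. Then $\wt X=eX^\tau$ is Hermitian whenever $X$ is. A map $\varphi:\cH_n(\D)\to\cH_m(\D')$ is {\em linear fractional} if
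\begin{equation}\label{LF}
\varphi(X)=P^*(I_n+\wt XL)^{-1}\wt XP+C,\qquad X\in\cH_n(\D),
\end{equation}
for an admissible pair and matrices $L\in\cH_n(\D')$, $P\in\D'^{\,n\times m}$, $C\in\cH_m(\D')$ such that, for all $X\in\cH_n(\D)$ and $0\neq x\in\D^n$,
\begin{equation}\label{LFcond}
I_n+L\wt X\ \mbox{ is invertible},\qquad x^\tau(I_n+L\wt X)^{-1}P\neq0 .
\end{equation}
Put $P_X=(I_n+L\wt X)^{-1}P$. Then $\varphi(X)-\varphi(Y)=P_X^*(\wt X-\wt Y)P_Y$, so
\begin{equation}\label{diff}
\varphi(X)-\varphi(Y)=(x^\tau P_X)^*\,es^\tau\,(x^\tau P_Y)\quad\mbox{if } X-Y=x^*sx .
\end{equation}
Hence linear fractional maps are graph homomorphisms.

\begin{theorem}\label{main}
Let $|S|\geq4$. A map $\varphi:\cH_n(\D)\to\cH_m(\D)$ is a graph homomorphism if and only if one of the following holds.
\begin{itemize}
\item[\rm(i)] $\varphi$ is a colouring: $\varphi(X)=w^*c(X)w+C$, where $0\neq w\in\D^m$, $C\in\cH_m(\D)$, and $c:\cH_n(\D)\to S$ takes distinct values on adjacent matrices.
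\item[\rm(ii)] $\varphi$ is linear fractional.
\item[\rm(iii)] $\D$ is quaternionic and $\varphi(X)=R^*\,{}^t\psi(X)\,R+C$, where $\psi:\cH_n(\D)\to\cH_2(\D)$ is linear fractional, $R\in\D^{2\times m}$ has rank $2$, and $C\in\cH_m(\D)$.
\end{itemize}
\end{theorem}

\begin{corollary}\label{EAS}
Let $|S|\geq4$, and suppose that $\tau$ is surjective for every admissible pair $(\tau,e)$ from $\D$ to itself. Let $\varphi:\cH_n(\D)\to\cH_m(\D)$ be a graph homomorphism which is not a colouring. Then $m\geq n$, and either
$$\varphi(X)=P^*eX^\tau P+C$$
with $(\tau,e)$ admissible and ${\rm rank}(P)=n$, or $\D$ is quaternionic, $n=2$, and $X\mapsto\varphi({}^tX)$ has this form.
\end{corollary}

The hypothesis on $\tau$ holds for $\mathbb R$, for $\mathbb C$ with complex conjugation, for the real quaternions, and for number fields and finite fields. The first two cases are the theorems of \cite{Legisa} and \cite{HS}.

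Theorem \ref{main} comes from a projective statement. Let $V'=\D'^{\,2m}$ and $\wt V=\D'^{\,2n}$ carry the forms of Section 1. Given an admissible pair, put $\wt v=(x^\tau e^{-1},y^\tau)$ for $v=(x,y)\in V$. The map $v\mapsto\wt v$ is $\tau$-semilinear, sends bases to bases, and satisfies
\begin{equation}\label{tilde}
\langle\wt v,\wt w\rangle=\langle v,w\rangle^\tau e^{-1}.
\end{equation}
For a subspace $U\subseteq V$ let $\wt U$ be the span of its image. On matrices this agrees with $X\mapsto\wt X$. Give $\wt V\oplus V'$ the difference of the two forms.

Let $\cX$ be $\cH_n(\D)$ or $\cG_n(\D)$. A map $\varphi:\cX\to\cG_m(\D')$ is {\em standard} if there are an admissible pair and a subspace $\Lambda=\Lambda^\perp$ of $\wt V\oplus V'$ such that
\begin{gather}
\Lambda\cap\big((\wt A+\wt B)\oplus0\big)=0\quad\mbox{for all adjacent }A,B\in\cX,\label{trans}\\
\varphi(U)=\{v'\in V':(v,v')\in\Lambda\mbox{ for some }v\in\wt U\},\quad U\in\cX.\label{std}
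\end{gather}
Over a quaternionic ring, transposition extends to an automorphism $\tp$ of $\cG_2$; see Section 4.

\begin{theorem}\label{proj}
Let $|S|\geq4$, let $\cX$ be $\cH_n(\D)$ or $\cG_n(\D)$, and let $\varphi:\cX\to\cG_m(\D')$ be a graph homomorphism which is not a colouring.
\begin{itemize}
\item[\rm(a)] If $\varphi(\cX)$ is not contained in a quad, or $S$ is not central in $\D$, or $\D'$ is commutative, then $\varphi$ is standard.
\item[\rm(b)] If $\D$ and $\D'$ are quaternionic and $\varphi$ is not standard, then $\varphi(\cX)$ lies in a quad. When this quad is identified with $\cG_2(\D')$, the map $\tp\circ\varphi$ is standard.
\end{itemize}
Conversely, every standard map is a graph homomorphism. Every standard map from $\cH_n(\D)$ into $\cH_m(\D')$ is linear fractional.
\end{theorem}

This covers every pair of fields, and every division ring paired with itself. For the remaining pairs, Proposition \ref{two} settles $n=2$. What we leave open for those pairs is the case where $n\geq3$ and the image lies in a quad; see Example \ref{mixed}.

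\begin{example}\rm
The denominator in (\ref{LF}) is needed, and $m<n$ can occur, even for complex symmetric matrices. Choose an endomorphism $\tau$ of $\mathbb C$ such that $\mathbb C$ has infinite transcendence degree over $K=\mathbb C^\tau$, and put $e=1$. Let the entries of $P$ and the upper triangular entries of $L$ be algebraically independent over $K$. Then $\det(I_n+LX^\tau)$ is a polynomial over $K$ in the entries of $L$ with constant term $1$, so it is nonzero. The vector $x^\tau(I_n+LX^\tau)^{-1}$ is nonzero with entries in $K(L)$, so its product with $P$ is nonzero. Thus (\ref{LFcond}) holds, for any $m$ and $n$.
\end{example}

\begin{example}\rm
The bound $|S|\geq4$ is sharp. Over $\mathbb F_3$ the additive map
$$\begin{pmatrix}a&b\\b&c\end{pmatrix}\longmapsto\begin{pmatrix}a-c&0\\0&b\end{pmatrix}$$
preserves rank one and is not a colouring. It is not injective, whereas linear fractional maps over $\mathbb F_3$ are injective by the proof of Corollary \ref{EAS}.
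\end{example}

\begin{example}\label{mixed}\rm
Theorem \ref{proj}(a) needs a hypothesis even when $\D$ is a field. Let $\mathbb H$ be the real quaternions and let $P_0$ have rows $(1,0),(0,1),(i,j)$. Then $\varphi(X)={}^t(P_0^*XP_0)$ is a homomorphism $\cH_3(\mathbb R)\to\cH_2(\mathbb H)$. The row space of $\varphi(x^*x)$ is spanned by $(a,b)$ for $x=(a,b,0)$, and by $(1,(b-j)(a-i)^{-1})$ for $x=(a,b,1)$. If $\varphi$ were linear fractional, these row spaces would be given by a semilinear map, by (\ref{diff}). After scaling, that map would be $(a,b,c)\mapsto(a+cp,b+cq)$. So $(a+p)(b-j)=(b+q)(a-i)$ for all real $a,b$. This forces $p=-i$, $q=-j$ and $ij=ji$, which is false.
\end{example}

\section{Dual Polar Spaces and Related Lemmas}

A {\em domain} is either $\cG_n(\D)$ or the set of points complementary to a fixed point. Our form is trace-valued, so Witt's theorem applies in every characteristic. In particular, isometries are transitive on ordered pairs of complementary points, and a domain of the second kind is a copy of $\cH_n(\D)$. The next facts are well known (cf. \cite{Cameron,Wan}).

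\begin{lemma}\label{basic}
\begin{itemize}
\item[\rm(a)] A line has $|S|+1$ points. Adjacent points $A,B$ lie on a unique line $AB$. Two distinct lines through a point lie in a unique quad.
\item[\rm(b)] A common neighbour of two distinct points of $[W]$ lies in $[W]$. In particular, every clique lies in a line.
\item[\rm(c)] In a quad, a point off a line has exactly one neighbour on that line.
\item[\rm(d)] A domain $\cX$ is connected. If $[W]$ meets $\cX$, then $[W]\cap\cX$ is a domain of $[W]$. In particular, a line meeting $\cX$ has at most one point outside $\cX$.
\end{itemize}
\end{lemma}
\proof
The points of $\cG_1(\D)$ are the elements of $S$ and $\infty$. We have $AB=[A\cap B]$, and concurrent lines $[W_1]\neq[W_2]$ lie in the quad $[W_1\cap W_2]$. If $Z\notin[W]$ is adjacent to $U\in[W]$, then $U=(Z\cap W^\perp)+W$. When $n=2$ and $\dim W=1$, this formula always defines a neighbour of $Z$. This gives (b) and (c).

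For (d), recall that $\cG_n(\D)$ is connected, and let $\cX=\cH_n(\D)$. It is connected because every Hermitian matrix is a sum of Hermitian matrices of rank one. After a translation we have $W=W_0\oplus0$, and then $[W]\cap\cX=\{X:W_0X=0\}$ is a copy of $\cH_k(\D)$ in $[W]\cong\cG_k(\D)$.
\qed

From now on $|S|\geq4$, $\cX$ is a domain, and $\varphi:\cX\to\cG_m(\D')$ is a graph homomorphism. We write $A'=\varphi(A)$. The image of a line or quad means the image of its intersection with $\cX$. A line $\ell$ meeting $\cX$ is mapped injectively into a unique line $\ell'$.

\begin{lemma}\label{spread}
Let $A\in\cX$ and let $W'\subseteq V'$ be totally isotropic.
\begin{itemize}
\item[\rm(a)] If two distinct lines through $A$ are mapped into $[W']$, then so is the quad $Q$ containing them.
\item[\rm(b)] If all lines through $A$ are mapped into $[W']$, then so is $\cX$.
\end{itemize}
\end{lemma}
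\proof
(a). Call the lines $\ell_1,\ell_2$. Let $B\neq A$ be a point of $\ell_1\cap\cX$, and let $\ell\neq\ell_1$ be a line of $Q$ through $B$. By Lemma \ref{basic}, $\ell_2$ and $\ell$ are disjoint, and adjacency defines a bijection $C\mapsto\bar C$ from $\ell_2$ to $\ell$ with $\bar A=B$. Each of the conditions
$$C=A,\qquad C\notin\cX,\qquad\bar C\notin\cX,\qquad C'=B'$$
holds for at most one $C$. Since $\ell_2$ has at least five points, some $C$ satisfies none of them. Then $\bar C'$ is a common neighbour of the distinct points $B',C'\in[W']$. So $\bar C'\in[W']$, and $\ell'\subseteq[W']$.

Thus all lines of $Q$ through $B$ are mapped into $[W']$. The argument can now be repeated at $B$ with any of these lines as $\ell_1$. Since $Q\cap\cX$ is connected, (a) follows.

(b). If $B\in\cX$ is adjacent to $A$, every line through $B$ lies in a quad containing $A$. By (a), the hypothesis passes from $A$ to $B$. Now use connectedness.
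\qed

Call a quad {\em proper} if its image is not contained in a line. By Lemma \ref{spread}(a), two distinct lines of a proper quad that meet in $\cX$ have distinct image lines, and a proper quad is mapped into a unique quad.

Let $A\in\cX$. The rule $[W]\mapsto W^\perp/A$ identifies the lines through $A$ with the one-dimensional subspaces of $V/A$, their {\em directions}. It identifies the quads through $A$ with the two-dimensional subspaces, which we call {\em planes}. A plane is proper if its quad is. For $0\neq x\in V/A$, let $\delta_A(x)\subseteq V'/A'$ be the direction of the image of the line with direction $\D x$.

On a proper plane, $\delta_A$ maps directions injectively into a plane. On any other plane it is constant. Consequently the level sets of $\delta_A$, with $0$ added, are subspaces that meet pairwise in $0$. We call them {\em fibres}. If $\varphi$ is not a colouring, then no $\delta_A$ is constant, by Lemma \ref{spread}(b). In that case every line meeting $\cX$ lies in a proper quad. We shall also use the following observation:
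\begin{equation}\label{link}
\mbox{for any two proper planes, some proper plane meets both nontrivially.}
\end{equation}
Indeed, choose a vector in each so that the two values of $\delta_A$ differ, and take their span.

A {\em lift} of $\delta_A$ on a subspace $E\subseteq V/A$ is a map $f:E\to V'/A'$, semilinear with respect to some ring homomorphism, such that $\delta_A(x)=\D'f(x)$ for all $0\neq x\in E$. A {\em lift at $A$} is a lift on all of $V/A$. A nonzero left multiple of a lift is a lift.

\begin{lemma}\label{lifts}
\begin{itemize}
\item[\rm(a)] If $\delta_A$ is not constant on $E$, any two lifts on $E$ differ by a left scalar factor. So they coincide if they agree at one nonzero vector.
\item[\rm(b)] If $\varphi(\cX)$ is not contained in a quad, there is a lift at every $A\in\cX$.
\end{itemize}
\end{lemma}
\proof
(a). Write $f_2(x)=k(x)f_1(x)$. If $\delta_A(x)\neq\delta_A(y)$, additivity gives $k(x)=k(x+y)=k(y)$. Hence $k$ is constant.

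(b). We use the following form of the fundamental theorem of projective geometry \cite{Faure}. Let $\delta$ be a map between the sets of one-dimensional subspaces of two vector spaces over division rings. Suppose that $p\subseteq p_1+p_2$ implies $\delta(p)\subseteq\delta(p_1)+\delta(p_2)$, and that the values of $\delta$ span a space of dimension at least $3$. Then $\delta$ is induced by a semilinear map. For $\delta_A$ the first condition was noted above, and the second follows from Lemma \ref{spread}(b).
\qed

Let $\cX_0$ be the set of points complementary to the zero matrix $\D^n\oplus0$. Given $A\in\cX$, we can choose coordinates {\em centred at $A$}. This means that $A=\infty$, $A'=\infty$, and $\cX$ is $\cX_0$ or $\cG_n(\D)$. Then $V/A=\D^n$. The points other than $\infty$ on the line with direction $\D x$ are
$$N(x,s)=\{(\lambda x,y):\lambda\in\D,\ y\in\D^n,\ yx^*=\lambda s\},\qquad s\in S.$$
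We have $N(\kappa x,\kappa s\kappa^*)=N(x,s)$ for $\kappa\neq0$. The point $N(x,s)$ lies in $\cX_0$ exactly when $s\neq0$. A matrix lies in $\cX_0$ exactly when it is invertible.

\section{Homomorphisms on $2\times2$ Matrices}

The points of $\cG_2(\D)$ are $\infty$, the $N(x,s)$, and the matrices $Y=\left(\begin{smallmatrix}a&b\\b^*&c\end{smallmatrix}\right)$. We have $Y\sim N(x,s)$ if and only if $xYx^*=s$. Distinct points $N(x,s)$ and $N(x_1,s_1)$ are adjacent if and only if $\D x=\D x_1$.

Suppose that $\D$ is quaternionic. Then $Y$ is singular if and only if $ac=b^*b=bb^*$, and
$$(1,z)\,Y\,(1,z)^*=(1,z^*)\,{}^tY\,(1,z^*)^*.$$
So transposition extends to an automorphism $\tp$ of $\cG_2(\D)$. It sends $N((1,z),s)$ to $N((1,z^*),s)$, and fixes $\infty$ and every $N((0,1),s)$.

An admissible pair $(\tau,e)$ gives the homomorphism $U\mapsto\wt U$ from $\cG_2(\D)$ to $\cG_2(\D')$; in this case put $h=\tau$. If $\D$ is quaternionic, it also gives $U\mapsto\wt{\tp U}$; in this case let $h$ be the anti-homomorphism $z\mapsto(z^*)^\tau$. Denote either map by $\Phi_{h,e}$. In both cases $(z^h)^*e=e(z^*)^h$, and
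\begin{equation}\label{Phi}
\Phi_{h,e}(Y)=eY^h,\qquad\Phi_{h,e}(N(u,s))=N(u^he^{-1},s^he^{-1})
\end{equation}
for $u=(1,z)$ and $u=(0,1)$.

\begin{proposition}\label{two}
Let $m=n=2$, and suppose that $\varphi$ is not a colouring. In coordinates centred at any point of $\cX$, the map $\varphi$ is the restriction of $T\circ\Phi_{h,e}$, for some $h,e$ as above and some isometry $T$ of $V'$ fixing $\infty$.
\end{proposition}
\proof
A line has the form $[\D v]$ with $v$ isotropic, and we denote it by $[v]$. Two lines meet if and only if their vectors are orthogonal.

{\bf Step 1.} {\em If three lines meet $\cX_0$ and their vectors lie in a hyperbolic plane $H\subseteq V$, then the vectors of their image lines are linearly dependent.}

The hyperbolic plane $H^\perp$ gives $|S|+1\geq5$ pairwise disjoint lines, each of which meets the three given lines $\ell_1,\ell_2,\ell_3$. So two of them, $k_1$ and $k_2$, meet every $\ell_i$ in a point of $\cX_0$. If $k_1'=k_2'$, this line contains two points of $\ell_1'$ and hence equals $\ell_1'$. That is impossible in a proper quad. So the vectors of $k_1',k_2'$ are independent, and the vectors of the $\ell_i'$ lie in their two-dimensional orthogonal complement.

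{\bf Step 2.} The isometries fixing $\infty$ act triply transitively on the lines through $\infty$. So we may assume that
$$[0,0,0,1]'=[0,0,0,1],\qquad[0,0,1,z]'=[0,0,1,z^h],$$
where $h:\D\to\D'$ is injective, $0^h=0$ and $1^h=1$. For $a,c\in S$ and $b\in\D$ put
$$\ell(a,b)=[1,0,a,b],\qquad r(b,c)=[0,1,b^*,c].$$
These lines meet at the matrix $Y$ with entries $a,b,b^*,c$.

Let $a\neq0$. Then $\ell(a,b)$ meets $[0,0,0,1]$ at $N((1,0),a)\in\cX_0$. Its image is therefore a line other than $[0,0,0,1]$ which meets $[0,0,0,1]$ at a point different from $\infty$, and that point depends only on $a$. A similar remark applies to $r(b,c)$ and $[0,0,1,0]$. Hence, for $a,c\ne0$,
$$\ell(a,b)'=\ell(\alpha(a),\beta_1(a,b)),\qquad r(b,c)'=r(\beta_2(b,c),\gamma(c)),$$
where $\alpha,\gamma:S\setminus\{0\}\to S'$ are injective. If moreover $c\neq b^*a^{-1}b$, then $Y\in\cX_0$. In that case the image lines meet, and so $\beta_1(a,b)=\beta_2(b,c)$. As $|S|\geq4$, any two values of $a$ admit a common such $c$, and every $c$ admits some $a$. So $\beta_1$ and $\beta_2$ are one function $\beta(b)$.

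Apply Step 1 to $[0,0,1,z]$, $\ell(a,b)$ and $\ell(a+s,b+sz)$. For $z\neq0$, apply it also to $[0,0,1,z]$, $r(b,c)$ and $r(b+sz,c+z^*sz)$. We obtain, for $s\in S$,
\begin{align}
\beta(b+sz)-\beta(b)&=\big(\alpha(a+s)-\alpha(a)\big)z^h&&(a\neq0,-s),\label{fe1}\\
\gamma(c+z^*sz)-\gamma(c)&=\big(\beta(b+sz)-\beta(b)\big)^*z^h&&(c\neq0,-z^*sz).\label{fe2}
\end{align}

{\bf Step 3.} Take $s=1$ in (\ref{fe1}). It gives $\beta(b+z)-\beta(b)=ez^h$ for a fixed $0\neq e\in S'$. So $h$ is additive and $\beta(b)-eb^h$ is constant. Taking $z=1$ in (\ref{fe1}) and then in (\ref{fe2}) shows that $es^h\in S'$, and that $\alpha(a)-ea^h$ and $\gamma(c)-ec^h$ are constant. A translation of the target makes all three constants zero. Now (\ref{fe1}), and (\ref{fe2}) with $s=1$, read
$$(sz)^h=s^hz^h,\qquad e(z^*z)^h=(z^h)^*ez^h .$$
Replacing $z$ by $z+1$ in the second identity gives $e(z^*)^h=(z^h)^*e$. Hence $(z^*z)^h=(z^*)^hz^h$. For $z\neq0$, the first identity applied to $z^*=(z^*z)z^{-1}$ now yields $(z^{-1})^h=(z^h)^{-1}$.

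By Hua's theorem \cite[Theorem 1.15]{Artin}, an additive map of division rings that preserves $1$ and inverses is a homomorphism or an anti-homomorphism. If $h$ is not a homomorphism, then $\D$ is noncommutative and $(sz)^h=s^hz^h=(zs)^h$, so $\D$ is quaternionic. In either case $\Phi=\Phi_{h,e}$ is defined. It agrees with $\varphi$ at $\infty$ and at all invertible $Y$ with $a,c\neq0$.

{\bf Step 4.} Call a point of $\cX$ {\em good} if $\varphi$ and $\Phi$ agree there, and call a line good if it has two good points. If $Z\in\cX$ lies on a good line $\ell$ and has a good neighbour $Z_1\notin\ell$, then $Z$ is good. Indeed $Z_1'\notin\ell'$ by properness, and both $\varphi(Z)$ and $\Phi(Z)$ are the unique neighbour of $Z_1'$ on $\ell'$.

Let $Y$ be invertible. Among the matrices $Y+s\left(\begin{smallmatrix}1&1\\1&1\end{smallmatrix}\right)$, $s\in S$, at most three are singular or have a zero diagonal entry. So one of them is good. It follows that $Y$ is good as soon as $\ell(a,b)$ or $r(b,c)$ is good. The lines $\ell(a,b)$ with $a\neq0$ and $r(b,c)$ with $c\neq0$ are good, since they have at least $|S|-2$ good points. So invertible matrices with a nonzero diagonal entry are good. Then the lines $\ell(0,b)$ with $b\neq0$ are good, and hence all invertible matrices are good.

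A point of $\cX_0$ adjacent to $\infty$ lies on two lines not through $\infty$. Each contains at least $|S|-1$ invertible matrices, so the point is good. Thus all of $\cX_0$ is good. If $\cX=\cG_2(\D)$, the same argument shows that the neighbours of the zero matrix are good, and then that the zero matrix is good.
\qed

A {\em similitude} is a $\tau$-semilinear map $g:\D^4\to\D'^{\,4}$ with $\langle gv,gw\rangle=\langle v,w\rangle^\tau e^{-1}$ for an admissible pair $(\tau,e)$. It sends bases to bases. For $0\neq k\in\D'$ the map $kg$ is a similitude, with pair $(k\tau k^{-1},k^{*-1}ek^{-1})$. Let a proper quad $[W]$ be mapped into the quad $[W']$. We call it {\em straight} if $\varphi$ is induced on it by a similitude $W^\perp/W\to W'^\perp/W'$, and {\em twisted} otherwise. We use the same words for its planes. By Proposition \ref{two}, twisted quads occur only when $\D$ is quaternionic and embeds in $\D'$.

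Now let $m=2$ and let $n$ be arbitrary. Take coordinates centred at $A$, write $\delta=\delta_A$, and fix $s_0\in S\setminus\{0,-1\}$. For $0\neq x\in\D^n$ choose $x'$ spanning $\delta(x)$, write $\varphi(N(x,s))=N(x',\sigma(s))$ for $s\ne0$, and put
$$\theta(x)=x'^*\big(\sigma(s_0+1)-\sigma(s_0)\big)^{-1}x'\in\cH_2(\D').$$
This does not depend on the choice of $x'$. Put $\theta(0)=0$.

\begin{lemma}\label{theta}
Let $x,y$ be a basis of a proper plane, and let $y'$ span $\delta(y)$. There are a vector $x'$ independent of $y'$, an element $0\neq e\in S'$, and a homomorphism or anti-homomorphism $h$ with $(z^h)^*e=e(z^*)^h$, such that for all $\lambda,\mu\in\D$
\begin{gather}
\delta(x+\mu y)=\D'(x'+\mu^hy'),\label{dirs}\\
\theta(\lambda x+\mu y)=\begin{pmatrix}x'\\y'\end{pmatrix}^{\!*}e\begin{pmatrix}\lambda^*\lambda&\lambda^*\mu\\\mu^*\lambda&\mu^*\mu\end{pmatrix}^{\!h}\begin{pmatrix}x'\\y'\end{pmatrix}.\label{quadr}
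\end{gather}
Moreover, the following are equivalent: the plane is straight; $\delta$ has a lift on it; $h$ is a homomorphism.
\end{lemma}
\proof
Identify the quad with $\cG_2(\D)$ by $(\lambda x+\mu y,w)\mapsto(\lambda,\mu,wx^*,wy^*)$. These coordinates are centred at $A$, and $N(\lambda x+\mu y,s)$ becomes $N((\lambda,\mu),s)$. An isometry of $V'$ fixing $\infty$ acts by $N(u',s)\mapsto N(u'G_0,s+u'Lu'^*)$, with $G_0$ invertible and $L$ Hermitian. So by Proposition \ref{two} and (\ref{Phi}) there is an invertible matrix $G$ such that, for $u=(1,z)$ or $(0,1)$ and $\kappa\neq0$,
$$\varphi(N(\kappa u,s))=N\big(u^hG,\ (\kappa^{-1}s\kappa^{*-1})^he^{-1}+c_u\big),$$
where $c_u$ does not depend on $s$. Therefore
$$\theta(\kappa u)=G^*(u^h)^*e(\kappa^*\kappa)^hu^hG=G^*e(u^*\kappa^*\kappa u)^hG.$$
In the twisted case the last equality uses that $S$ is central and $z^*z=zz^*$. This gives (\ref{dirs}) and (\ref{quadr}), with $x',y'$ the rows of $G$. Replacing $(G,e,h)$ by $(kG,k^{*-1}ek^{-1},khk^{-1})$ allows $y'$ to be prescribed.

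If $h$ is a homomorphism, the plane is straight by (\ref{tilde}). A similitude induces a lift. Finally, if $f$ is a $\tau$-semilinear lift, then (\ref{dirs}) gives $f(x)=kx'$, $f(y)=ky'$ and $\mu^h=k^{-1}\mu^\tau k$ for some $k\ne0$.
\qed

\section{Homomorphisms into a Quad}

When the image lies in a quad, the fundamental theorem of projective geometry does not apply to $\delta_A$. We construct the lifts from $\theta$ instead.

\begin{lemma}\label{sum}
Let each of $h_1,h_2,h_3:\D\to\D'$ be a homomorphism or an anti-homomorphism. Suppose that $p_1z^{h_1}+p_2z^{h_2}=p_3z^{h_3}$ for all $z$, where $p_1,p_2,p_3\in\D'$ are nonzero. Then either $h_1=h_2=h_3$, or the three maps $z\mapsto p_iz^{h_i}p_i^{-1}$ coincide.
\end{lemma}
\proof
Taking $z=1$ gives $p_3=p_1+p_2$. Write $z_i=z^{h_i}$ and $r=p_3^{-1}p_1$. The hypothesis for $z$ and for $z^2$ says that $z_3-z_2=r(z_1-z_2)$ and $z_3^2-z_2^2=r(z_1^2-z_2^2)$. Since $z_i^2-z_2^2=z_i(z_i-z_2)+(z_i-z_2)z_2$, it follows that
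$$(z_3r-rz_1)(z_1-z_2)=0.$$
Both factors are additive in $z$, and a group is not a union of two proper subgroups. So one factor vanishes identically. If it is the second, then $h_1=h_2=h_3$. If it is the first, then $p_3z_3p_3^{-1}=p_1z_1p_1^{-1}=:\zeta$, and $p_2z_2=\zeta(p_3-p_1)=\zeta p_2$.
\qed

\begin{proposition}\label{intoquad}
Let $m=2$, and suppose that $\varphi$ is not a colouring. Then the proper quads are all straight or all twisted. If they are straight, and if $\D$ is noncommutative or $\D'$ is commutative, then there is a lift at every point of $\cX$.
\end{proposition}
\proof
We may assume $n\geq3$. Fix $A\in\cX$ and use the notation of Lemma \ref{theta}. Let $E\subseteq\D^n$ be a three-dimensional subspace on which $\delta$ is not constant. Call $0\neq x\in E$ {\em free} if its fibre meets $E$ only in $\D x$. At most one fibre meets $E$ in a plane, and the nonzero vectors outside that plane are free. Every plane of $E$ through a free vector is proper, and every proper plane of $E$ has at most one direction that is not free. Let $x,y,z$ be any basis of $E$ consisting of free vectors.

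{\bf Step 1.} Put $\Delta(u,v)=\theta(u+v)-\theta(u)-\theta(v)$. By (\ref{quadr}), on every proper plane $\Delta$ is biadditive and satisfies $\Delta(\kappa u,v)=\Delta(u,\kappa^*v)$. We show that
$$\Theta(\lambda,\mu,\nu)=\Delta(\lambda x+\nu z,\mu y)-\Delta(\lambda x,\mu y)-\Delta(\nu z,\mu y)$$
vanishes. Each term is computed in a plane through $y$. So $\Theta$ is additive in $\mu$, and
\begin{equation}\label{homog}
\Theta(\kappa\lambda,\mu,\kappa\nu)=\Theta(\lambda,\kappa^*\mu,\nu).
\end{equation}
Written in terms of $\theta$, the expression $\Theta$ is symmetric in the vectors $\lambda x,\mu y,\nu z$. Hence both properties also hold with the three positions permuted.

Replacing $\kappa$ by $\kappa+1$ in (\ref{homog}) gives $\Theta(\kappa\lambda,\mu,\nu)=-\Theta(\lambda,\mu,\kappa\nu)$. Taking $\kappa=1$ shows that $\Theta=-\Theta$. So a left factor can be moved from any position to any other, and (\ref{homog}) becomes $\Theta(\lambda,(\kappa^2-\kappa^*)\mu,\nu)=0$. Any $\kappa\in S\setminus\{0,1\}$ now gives $\Theta=0$.

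{\bf Step 2.} Fix $y'$ spanning $\delta(y)$. For $u\in E\setminus\D y$, Lemma \ref{theta} applied to the basis $u,y$ gives a vector $u'$ and a map $h_u$. The element $e$ is the same for all $u$, because $\theta(y)=y'^*ey'$. Change coordinates in the target so that $x'=(1,0)$ and $y'=(0,1)$. Write $u'=(\xi_u,\eta_u)$; then $\xi_u\neq0$. The $(1,2)$-entry of $\Delta(u,\mu y)$ is $\xi_u^*e\mu^{h_u}$. Hence $\Theta(\lambda,\mu,1)=0$ gives
\begin{equation}\label{three}
\xi_{\lambda x+z}^*\,e\,\mu^{h_{\lambda x+z}}=e(\lambda^*\mu)^{h_x}+\xi_z^*\,e\,\mu^{h_z}.
\end{equation}
Take $\lambda=1$. By Lemma \ref{sum}, $h_x$ and $h_z$ differ by an inner automorphism of $\D'$. So two planes of $E$ through a free vector have the same type, straight or twisted.

Any two proper planes of $E$ contain independent free vectors, one in each. Comparing both with the span of these vectors shows that they have the same type. Since $E$ was arbitrary, (\ref{link}) shows that all proper planes at $A$ have the same type. Adjacent points of $\cX$ lie in a common proper quad, so the first assertion follows by connectedness.

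{\bf Step 3.} Assume now the hypotheses of the second assertion. We construct a lift on $E$. Put $\tau=h_x$, and suppose that $h_z\neq\tau$. Then $\D'$ is noncommutative, by Step 2. Lemma \ref{sum} applied to (\ref{three}), with $p_1=e(\lambda^*)^\tau$, shows that the map $\mu\mapsto\lambda^*\mu\lambda^{*-1}$ does not depend on $\lambda\neq0$. So $\D$ is commutative, contrary to hypothesis. Thus $h_z=\tau$, and (\ref{three}) gives
$$h_{\lambda x+z}=\tau,\qquad\xi_{\lambda x+z}=\lambda^\tau+\xi_z .$$

We claim that $\eta(\lambda)=\eta_{\lambda x+z}$ is constant. The $(2,2)$-entry of $\theta(\lambda x+z+\mu y)$ is
$$(\eta(\lambda)+\mu^\tau)^*\,e\,(\eta(\lambda)+\mu^\tau).$$
It does not depend on $\lambda$, by (\ref{quadr}) for the basis $z+\mu y,\,x$, because $x'=(1,0)$. Thus $\eta(\lambda)^*e\eta(\lambda)$ is constant, and $d=\eta(\lambda)-\eta(0)$ satisfies $d^*e\mu^\tau+e(\mu^*)^\tau d=0$ for all $\mu$. It follows that
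$$d^*e=-ed,\qquad d\mu^\tau=(\mu^*)^\tau d .$$

Suppose that $d\neq0$ for some $\lambda$. Then the involution of $\D$ is multiplicative, so $\D$ is commutative. By hypothesis $\D'$ is then commutative too. Both $\eta+\eta^*$ and $\eta^*\eta$ are constant, so the values of $\eta$ are roots of one quadratic polynomial. Hence $\eta$ takes exactly two values.

On the other hand, exchange $x$ and $y$ in the proof that $h_z=\tau$. This shows that the basis $z,x$, with $x'$ prescribed, also has the homomorphism $\tau$. So $\delta(z+\lambda x)=\D'(\lambda^\tau+a,b)$ for some $a,b\in\D'$. Comparing with $\D'(\lambda^\tau+\xi_z,\eta(\lambda))$, we get $\lambda^\tau+a\neq0$ and
$$\eta(\lambda)=b\,\frac{\lambda^\tau+\xi_z}{\lambda^\tau+a}.$$
Such a function is constant or injective, a contradiction. This proves the claim.

Therefore $(\lambda x+z)'=\lambda^\tau x'+z'$. By (\ref{dirs}), the map $\lambda x+\mu y+\nu z\mapsto\lambda^\tau x'+\mu^\tau y'+\nu^\tau z'$ is a lift on $E$.

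{\bf Step 4.} Fix a $\tau$-semilinear lift on a proper plane $\Pi$. By Step 3 and Lemma \ref{lifts}(a), it extends uniquely to a lift on each three-dimensional subspace containing $\Pi$. This defines a map $f$ on $\D^n$ which induces $\delta$ and satisfies $f(\lambda u)=\lambda^\tau f(u)$.

For independent $u,v$, choose $0\neq w\in\Pi$ with $\delta(w)$ different from $\delta(u)$, $\delta(v)$ and $\delta(u+v)$. The span of $u,v,w$ has a lift $f_1$ with $f_1(w)=f(w)$. By Lemma \ref{lifts}(a), $f_1$ and $f$ agree on the three planes joining $w$ to $u$, $v$ and $u+v$. Hence $f(u+v)=f(u)+f(v)$, and $f$ is a lift at $A$.
\qed

\section{Proofs of Theorems \ref{main} and \ref{proj} and Corollary \ref{EAS}}

Let $\Lambda=\Lambda^\perp$ in $\wt V\oplus V'$, and let $E$ be a subspace of $\wt V$. The orthogonal complement of $\Lambda+(E\oplus V')$ is $\Lambda\cap(E^\perp\oplus0)$. Therefore
\begin{equation}\label{dim}
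\dim\big(\Lambda\cap(E\oplus V')\big)=m-n+\dim E+\dim\big(\Lambda\cap(E^\perp\oplus0)\big).
\end{equation}

\begin{proposition}\label{glue}
Suppose that $\varphi$ is not a colouring and that there is a lift at every point of $\cX$. Then $\varphi$ is standard.
\end{proposition}
\proof
All source points in this proof lie in $\cX$. We regard a lift at $A$ as a map $V\to V'/A'$. By Lemma \ref{theta}, applied to each proper quad separately, all proper quads are straight.

Let $g:W^\perp/W\to W'^\perp/W'$ be a similitude inducing $\varphi$ on a proper quad $[W]$ through $A$. It induces a lift of $\delta_A$ on the plane $W^\perp/A$. We say that a lift at $A$ {\em matches} $g$ if it extends this one. By Lemma \ref{lifts}(a), exactly one lift at $A$ matches $g$, and every lift at $A$ matches a scalar multiple of $g$.

{\bf Step 1.} We transport a lift $f$ at $A$ to a neighbour $B$. Let $g_1,g_2$ be similitudes matched by $f$, belonging to proper quads through the line $AB$. Both are semilinear with respect to the homomorphism $\tau$ of $f$. We claim that they induce the same map
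$$(A+B)/(A\cap B)\longrightarrow(A'+B')/(A'\cap B').$$
Choose a basis $a,b$ of the left side such that $a$, $b$ and $a+b$ represent $A$, $B$ and a third point of $AB\cap\cX$. Since both maps induce $\varphi$, we have $g_2a=kg_1a$ and $g_2b=kg_1b$ with the same $k$. Modulo $A'$, both $g_1b$ and $g_2b$ equal $f(b)\neq0$. So $k=1$, as claimed.

In particular $g_1$ and $g_2$ have the same admissible pair. By (\ref{link}), all similitudes matched by $f$ have the same pair $(\tau,e)$, which we call the pair of $f$.

The lifts at $B$ matching $g_1$ and $g_2$ agree at $a$, so they coincide. Denote this lift by $f_B$. It has the same pair as $f$. Moreover,
\begin{equation}\label{cong}
f(v)\equiv f_B(v)\pmod{A'+B'},\qquad v\in V.
\end{equation}
Indeed, this is clear if $v\in W^\perp$ for a proper quad $[W]$ through $AB$. That covers every $v$ whose class in $V/A$ is outside the fibre containing the direction of $AB$. Such vectors generate $V$ additively.

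From now on all lifts are obtained from one lift by repeated transport. They share one pair $(\tau,e)$, which we use to define $v\mapsto\wt v$.

{\bf Step 2.} For a lift $f$ at $A$ put
$$\Gamma(f)=\{(a,a')\in\wt V\oplus A':\ \langle a,\wt v\rangle=\langle a',f(v)\rangle\ \mbox{ for all }v\in V\}.$$
The rule $\wt v\mapsto f(v)$ extends to a linear map $\wt V\to V'/A'$. So each $a'\in A'$ occurs with exactly one $a$, and this $a$ lies in $\wt A^\perp=\wt A$. Thus $\Gamma(f)$ is a totally isotropic subspace of $\wt A\oplus A'$ which projects isomorphically onto $A'$. We need three further properties, where $B\sim A$.
\begin{itemize}
\item[(P1)] $\Gamma(f)$ and $\Gamma(f_B)$ have the same elements with second component in $A'\cap B'$.
\item[(P2)] If lifts $f_1,f_2$ at two points of a proper quad match the same similitude, then $\Gamma(f_1)\perp\Gamma(f_2)$.
\item[(P3)] The projection $\pi_A:\wt V\oplus V'\to\wt V/\wt A$ maps $\Gamma(f_B)$ onto $(\wt A+\wt B)/\wt A$.
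\end{itemize}
Property (P1) follows from (\ref{cong}). For the others, let $f$ match $g:W^\perp/W\to W'^\perp/W'$. By (\ref{tilde}), the rule $\wt v\mapsto gv$ defines a bijective linear isometry $\wt g:\wt{W^\perp}/\wt W\to W'^\perp/W'$. For $(a,a')\in\Gamma(f)$ and $v\in W^\perp$ we have
$$\langle\wt ga,gv\rangle=\langle a,\wt v\rangle=\langle a',gv\rangle .$$
Hence $\wt ga=a'+W'$. As $\wt g$ is an isometry, this proves (P2). Now apply the same equality to $f_B$ and a proper quad through $AB$. If $(b,b')\in\Gamma(f_B)$ and $b'\notin A'$, it shows that $b\notin\wt A$. This proves (P3).

{\bf Step 3.} Put
$$\Lambda(f)=\Gamma(f)+\sum_{B\sim A}\Gamma(f_B).$$
Call neighbours $B_1,\ldots,B_n$ of $A$ a {\em frame} if the directions of the lines $AB_i$ span $V/A$ and lie in distinct fibres.

There is a frame that avoids any prescribed fibre. To see this, choose the directions one at a time. At each stage we must avoid the span of the earlier directions and at most $n$ fibres. If $\D$ is infinite, finitely many proper subspaces cannot cover $V/A$. Suppose that $|\D|=q$ is finite, so that $q\geq4$. At most one fibre has dimension greater than $n/2$. Hence at most $2q^{n-1}+(n-1)q^{n/2}<q^n$ vectors are excluded.

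For a frame, the space $\Lambda_0=\Gamma(f)+\sum_i\Gamma(f_{B_i})$ is totally isotropic by (P2). By (P3), $\pi_A$ maps it onto $\wt V/\wt A$, and the kernel contains $\Gamma(f)$. So $\dim\Lambda_0\geq m+n$. It follows that $\Lambda_0=\Lambda_0^\perp$ and that the kernel equals $\Gamma(f)$.

Let $B,C$ be any neighbours of $A$. If their directions lie in distinct fibres, then $\Gamma(f_B)\perp\Gamma(f_C)$ by (P2). If they lie in the same fibre, take a frame avoiding that fibre. By (P2), both spaces lie in $\Lambda_0^\perp=\Lambda_0$, so again they are orthogonal. Thus $\Lambda(f)$ is totally isotropic. Hence $\Lambda(f)=\Lambda_0$ for every frame, and
\begin{equation}\label{kernel}
\Lambda(f)=\Lambda(f)^\perp,\qquad\Lambda(f)\cap(\wt A\oplus V')=\Gamma(f).
\end{equation}

{\bf Step 4.} We show that $\Lambda(f_B)=\Lambda(f)$ for $B\sim A$. Let $\ell$ be a line through $B$ with $\ell'\neq(AB)'$. Then $\ell$ and $AB$ lie in a proper quad $Q$. Take a second line $\ell_2$ of $Q$ through $A$. As in Lemma \ref{spread}, there are adjacent points $C\in\ell\setminus\{B\}$ and $Z\in\ell_2\setminus\{A\}$, both in $\cX$.

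Let $g$ be a similitude on $Q$ matched by $f$, and let $f_1$ be the lift at $C$ matching $g$. Then $f_1=(f_B)_C=(f_Z)_C$. Since $Q$ is proper, $C'\cap B'$ and $C'\cap Z'$ are distinct hyperplanes of $C'$, so they span $C'$. By (P1),
$$\Gamma((f_B)_C)\subseteq\Gamma(f_B)+\Gamma(f_Z)\subseteq\Lambda(f).$$
Take a frame at $B$ that avoids the fibre of the line $BA$, and replace each of its points by such a point $C$ on the same line. By Step 3, $\Lambda(f_B)\subseteq\Lambda(f)$. The dimensions are equal, so the spaces are equal.

{\bf Step 5.} Since $\cX$ is connected, there is one subspace $\Lambda$ such that every $A\in\cX$ has a lift $f$ with $\Lambda(f)=\Lambda$. By (\ref{kernel}), $\Lambda\cap(\wt A\oplus V')$ projects isomorphically onto $A'$. This gives (\ref{std}). If $A\sim B$ and $E=\wt A\cap\wt B$, then $\Lambda\cap(E\oplus V')$ embeds in $A'\cap B'$ and so has dimension at most $m-1$. Now (\ref{dim}) gives (\ref{trans}).
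\qed

\noindent{\bf Proof of Theorem \ref{proj}.}
(a). If $\varphi(\cX)$ is not contained in a quad, apply Lemma \ref{lifts}(b) and Proposition \ref{glue}. Otherwise regard $\varphi$ as a map into a quad. If $S$ is not central or $\D'$ is commutative, there are no twisted quads, and Proposition \ref{intoquad} provides the lifts. Proposition \ref{glue} applies again.

(b). By (a), the image lies in a quad. By Propositions \ref{intoquad} and \ref{glue}, all proper quads are twisted. The map $\tp$ is also twisted, since its direction map $(1,z)\mapsto(1,z^*)$ at $\infty$ has no lift.

Apply (\ref{dirs}) to $\varphi$ and a basis $x,y$ of a proper plane at $A$. Then apply it to $\tp$ and the resulting basis $x',y'$ at $A'$. The direction map of $\tp\circ\varphi$ on this plane is given by a composite of two anti-homomorphisms, so it has a lift. Hence all proper quads of $\tp\circ\varphi$ are straight. By Propositions \ref{intoquad} and \ref{glue}, $\tp\circ\varphi$ is standard.

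Conversely, assume (\ref{trans}) and (\ref{std}), and let $A\sim B$. By (\ref{dim}), the spaces $\Lambda\cap(\wt A\oplus V')$ and $\Lambda\cap(\wt B\oplus V')$ have dimension $m$ and meet in dimension $m-1$. By (\ref{trans}), the projection to $V'$ is injective on their sum. Thus $\varphi(A)\sim\varphi(B)$.

Finally, let $\varphi:\cH_n(\D)\to\cH_m(\D')$ be standard. After a translation of the target, $\varphi(0)=0$. Write the elements of $\Lambda$ as $(x,y,x',y')$, with $x,y\in\D'^{\,n}$ and $x',y'\in\D'^{\,m}$. If $y=x\wt X$, then $y'=x'\varphi(X)$ by (\ref{std}). If in addition $x'=0$, then the element is zero by (\ref{trans}).

The case $X=0$ shows that $(y,x')$ are coordinates on $\Lambda$, and that $y'$ depends only on $y$. So $\Lambda$ is given by equations
$$x=-yL+x'M,\qquad y'=yP .$$
Since $\Lambda$ is totally isotropic, $L^*=L$ and $M=P^*$. The elements with $y=x\wt X$ thus correspond to the solutions of $x(I_n+\wt XL)=x'P^*$. For $x'=0$ the only solution is $x=0$, so $I_n+\wt XL$ and its adjoint are invertible. Solving for $x$ gives $y'=x'P^*(I_n+\wt XL)^{-1}\wt XP$, which is (\ref{LF}). The second condition in (\ref{LFcond}) follows from (\ref{diff}), because $\varphi$ preserves adjacency.
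\qed

\noindent{\bf Proof of Theorem \ref{main}.}
The listed maps are graph homomorphisms, by (\ref{diff}) and the opening of Section 4. The image of a colouring lies in a line, which gives the form in (i).

Let $\varphi$ be any other graph homomorphism. Either $\D$ is commutative, or $S$ is not central, or $\D$ is quaternionic. So Theorem \ref{proj} applies. If $\varphi$ is standard, we obtain (ii). Otherwise $\D$ is quaternionic and the image lies in a quad. This quad meets $\cH_m(\D)$ in a set $\{R^*ZR+C:Z\in\cH_2(\D)\}$ with $R$ of rank $2$. Write $\varphi(X)=R^*\,{}^t\psi(X)R+C$. By Theorem \ref{proj}(b), $\psi$ is standard, and hence linear fractional.
\qed

\noindent{\bf Proof of Corollary \ref{EAS}.}
Consider a linear fractional map with $\tau$ surjective. Then $\wt X$ runs through all of $\cH_n(\D)$. If $L\neq0$, write $L=T^*{\rm diag}(L_0,0)T$ with $T$ and $L_0$ invertible. The choice $\wt X=-T^{-1}{\rm diag}(L_0^{-1},0)T^{*-1}$ makes $I_n+L\wt X$ singular. So $L=0$, and (\ref{LFcond}) says that ${\rm rank}(P)=n$.

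This proves the corollary when $\varphi$ is linear fractional. Otherwise we are in case (iii) of Theorem \ref{main}. The same argument applied to $\psi$ gives $n=2$. Here $\varphi$ is twisted, so $\varphi\circ\tp$ is straight, as in the proof of Theorem \ref{proj}(b). By Proposition \ref{glue} it is standard, and therefore it has the stated form.
\qed

\end{document}
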